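\documentclass[]{article}
\usepackage{amsmath,amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}

\begin{document}
\title{On recurrence and transience of nonlinear multivariate growth processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We decide whether a Markov chain in $\mathbb R^d_+$ satisfying $X_{n+1}=F(X_n)+g(X_n)+\xi_{n+1}$ can tend to infinity, where $F$ is nonlinear and homogeneous of degree one. No dominant ray is assumed. The directions $X_n/|X_n|$ may have several periodic or chaotic attractors, provided their dynamics is hyperbolic. The criterion is necessary and sufficient, includes the critical cases, and is expressed through the Sinai--Ruelle--Bowen measures of the attractors. At a critical chaotic attractor the threshold is set by the variance of the deterministic dynamics and does not depend on the variance of the noise.
\end{abstract}

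\section{Introduction and main results}

When the individuals of a population mate or compete, their reproduction depends on the frequencies of the types. The expected next generation still scales with the present one, but it is no longer a linear function of it, and the frequencies need not settle down. It is then unclear which quantity decides between recurrence and unlimited growth. We study this question for Markov chains $X=(X_n)_{n\ge0}$ with
\begin{align}
X_{n+1}=F(X_n)+g(X_n)+\xi_{n+1}\ ,\qquad \mathbf E[\xi_{n+1}\mid X_0,\dots,X_n]=0\ .
\end{align}
The state space is a Borel set $S\subset\mathbb R^d_+$, $d\ge2$, which comes within a bounded distance of every point of $\mathbb R^d_+$, for instance $\mathbb N_0^d$. We describe first the map $F$ and then the perturbations.

The map $F:\mathbb R^d_+\to\mathbb R^d_+$ is continuous, vanishes only at $0$, and satisfies $F(cx)=cF(x)$ for $c>0$. It is of class $C^3$ on an open cone $K\subset(0,\infty)^d$. Let $|\cdot|$ be the $l_1$-norm and $\Delta$ the unit simplex. For $x\ne0$ put
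\[ \Pi(x)=(\theta,\rho):=(x/|x|,\log|x|)\ . \]
We call $\theta$ the {\em direction} and $\rho$ the {\em level} of $x$, and write $\Pi(X_n)=(\theta_n,\rho_n)$. In these coordinates $F$ becomes
\[ \Phi(\theta,\rho)=(T\theta,\rho+\varphi(\theta))\ ,\qquad T\theta:=F(\theta)/|F(\theta)|\ ,\quad \varphi(\theta):=\log|F(\theta)|\ . \]
Any continuous $T:\Delta\to\Delta$ and $\varphi:\Delta\to\mathbb R$ arise in this way.

An {\em $\eta$-pseudo-orbit} is a sequence $(y_j)$ with $|y_{j+1}-Ty_j|\le\eta$. A point is {\em chain recurrent} if for every $\eta>0$ some $\eta$-pseudo-orbit starts there and returns to it. A compact set $\Lambda=T\Lambda$ in $K\cap\Delta$ is a {\em basic set} if it is of one of three kinds:
\begin{enumerate}
\item[(a)] a periodic orbit whose multipliers have modulus less than 1;
\item[(b)] a transitive, locally maximal hyperbolic set with splitting $E^u\oplus E^s$, $E^u\neq0$, near which $T$ is a diffeomorphism;
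\item[(c)] a transitive, locally maximal set on which $T$ is uniformly expanding.
\end{enumerate}
Locally maximal means that all two-sided orbits staying close to $\Lambda$ lie in $\Lambda$. The {\em attractors} are the sets of kind (a), and those of kind (b) which have arbitrarily small neighbourhoods $U$ with $T\overline U\subset U$. We assume Smale's Axiom~A without cycles, in the following form:
\begin{align}
\text{the chain recurrent set is a finite disjoint union of basic sets.}\tag{A1}
\end{align}

The perturbations are of smaller order. For some $0<\kappa<1$ and $p>2$,
\begin{align}
g(x)=o(|x|)\ ,\qquad \mathbf E_x|\xi_1|^p=O(|x|^{\kappa p})\qquad\text{as }|x|\to\infty\ .\tag{A2}
\end{align}
More is needed only inside $K$. Let $\Sigma$ be a $C^3$ field of positive definite matrices on $K$, homogeneous of degree $2\kappa$, and let $\gamma\in\mathbb R$, $\delta>0$. For large $x\in K\cap S$ we require that $\xi_1$ can be coupled with a standard normal vector $N$, and that
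\begin{align}
\begin{split}
&\mathbf P_x\big(|\xi_1-\Sigma(x)^{1/2}N|>|x|^{\kappa-\delta}\big)\le|x|^{-\delta}\ ,\\
&g(x)=\frac{\gamma}{\log|x|}F(x)+O(|x|^{\kappa-\delta})\ .
\end{split}\tag{A3}
\end{align}
The term with $\gamma$ is a weak density dependence common to all types. It may be absent. The conditions on $\xi$ hold for the usual branching models, with $\kappa=1/2$. Indeed, if $X_1$ is a sum of order $|x|$ independent vectors with bounded third moments, and has covariance $\Sigma(x)+O(|x|^{1-\delta})$, they follow from Rosenthal's inequality and Yurinskii's coupling \cite[Chapter 10]{po}.

For linear $F$ the question has a long history. The one-dimensional criteria are due to Lamperti \cite{la} and Kersting \cite{ke1}. Klebaner \cite{kl}, Adam \cite{ad} and Kersting \cite{ke2} treat a primitive matrix with Perron--Frobenius eigenvalue 1 and left eigenvector $\ell$. In \cite{ke2}, our starting point, the outcome is decided by comparing $2\,\ell x\cdot\ell g(x)$ with the variance of $\ell\xi$ near the Perron--Frobenius ray.

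The nonlinear results known to us are of two sorts. Kesten \cite{kes} proves limit theorems for supercritical models whose direction converges to a fixed point. Fritsch, Villemonais and Zalduendo \cite{fvz} obtain an extinction criterion for superadditive two-sex models, where again one ray dominates. Non-equilibrium attractors are admitted by Bena\"im, Schreiber and Tarr\`es \cite{bst} and by Faure and Schreiber \cite{fs} in the related setting of urn models. There the mean growth rate has to be positive along all orbits of the attractor, or negative along all of them. This leaves out the critical case, and also chaotic attractors which contain both growing and shrinking orbits.

Heuristically, the noise should prevent the direction from following an exceptional orbit, although its relative size tends to zero as the process grows. Each attractor $\Lambda$ carries a {\em Sinai--Ruelle--Bowen (SRB) measure} $\mu$, the limiting empirical distribution of Lebesgue almost every nearby orbit \cite{bo}. For a periodic orbit it is the uniform distribution. So the level should behave like a random walk with mean and variance
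\[ \lambda:=\mu(\varphi)\ ,\qquad s^2:=\lim_{n\to\infty}\frac1n\int\Big(\sum_{j<n}\varphi\circ T^j-n\lambda\Big)^2d\mu\ , \]
and with an additional drift $\gamma/\rho$. The size of the noise can matter only if all three vanish. We call $\Lambda$ {\em flat} if $\lambda=s=\gamma=0$, and assume:
\begin{enumerate}
\item[(A4)] In a cone around each flat attractor there is a positive $C^3$ function $h$, homogeneous of degree 1, with $h\circ F=h$. There $g(x)=G(x)+O(|x|^{2\kappa-1-\delta})$, where $G$ is $C^1$ and homogeneous of degree $2\kappa-1$.
\end{enumerate}
For periodic orbits $h$ always exists (Remark 2). With the derivatives of $h$ taken at the point $F(x)$, define the functions of the direction
\begin{align*}
a(x)&:=h(x)^{1-2\kappa}\big(\nabla h\,G(x)+\tfrac12\operatorname{tr}(\nabla^2h\,\Sigma(x))\big)\ ,\\
b(x)&:=h(x)^{-2\kappa}\,\nabla h\,\Sigma(x)\nabla h^{T}>0\ .
\end{align*}
We call an attractor {\em escaping} if one of the following holds:
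\[ \text{(i)}\ \lambda>0\ ;\qquad\text{(ii)}\ \lambda=0\text{ and }2\gamma>s^2\ ;\qquad\text{(iii)}\ \Lambda\text{ is flat and }2\mu(a)>\mu(b)\ . \]
Finally let
\[ E_\Lambda:=\big\{|X_n|\to\infty\ ,\ \operatorname{dist}(\theta_n,\Lambda)\to0\ ,\ n^{-1}\log|X_n|\to\lambda\big\}\ . \]

\paragraph{Theorem 1.} {\em Assume} (A1) {\em to} (A4). {\em For every starting point, almost surely on the event $|X_n|\to\infty$, the event $E_\Lambda$ occurs for some escaping attractor $\Lambda$. In particular, if no attractor is escaping, then}
\[ \mathbf P_x(|X_n|\to\infty)=0\quad\text{for all }x\in S\ . \]

\paragraph{Theorem 2.} {\em Assume} (A1) {\em to} (A4). {\em If $\Lambda$ is an escaping attractor, then}
\[ \limsup_{|x|\to\infty}\mathbf P_x(E_\Lambda)=1\ . \]

\medskip\noindent
Thus, if all large states are accessible, {\em unlimited growth has positive probability if and only if some attractor is escaping}. For an irreducible chain on $\mathbb N_0^d$ this is the criterion for transience. No boundary case is left out. At a critical chaotic attractor with $s>0$ and $\gamma=0$, for example, no constant rate of immigration leads to unlimited growth, in contrast with the linear theory.

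In the supercritical case the existence of growth does not depend on uniform hyperbolicity. The next result applies, for example, to the H\'enon attractors of \cite{by}.

\paragraph{Theorem 3.} {\em Assume only} (A2) {\em and} (A3), {\em with $\gamma=0$. Let $\mu$ be an ergodic invariant probability measure of $T$ with compact support in $K$, near which $T$ is a diffeomorphism. Suppose that $\mu$ has no zero Lyapunov exponent, and that its conditional measures on unstable manifolds are absolutely continuous. If $\mu(\varphi)>0$, then}
\[ \limsup_{|x|\to\infty}\mathbf P_x(|X_n|\to\infty)=1\ . \]

\paragraph{Remarks.} 1. For $d=2$, (A1) holds for an open and dense set of $C^3$ maps of $\Delta$ into its interior, by the theorem of Kozlovski, Shen and van Strien \cite{ksv}. For $d\ge3$ it holds for open sets of maps with chaotic attractors, such as Plykin's \cite{kh}, but it is not dense. We do not obtain a recurrence criterion without (A1).

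2. Let $\Lambda$ be a flat periodic orbit. Choose $u_0$ constant near each of its points such that $\tilde\varphi:=\varphi+u_0\circ T-u_0$ vanishes on $\Lambda$. Then $u:=u_0+\sum_{j\ge0}\tilde\varphi\circ T^j$ converges in $C^3$ near $\Lambda$, and $h(x)=|x|e^{u(\theta)}$ satisfies $h\circ F=h$. On a non-periodic attractor, $\lambda=s=0$ forces the sum of $\varphi$ over every periodic orbit to vanish. So the existence of $h$ is a restriction only in a case of infinite codimension.

3. For a critical primitive matrix we have $h(x)=\ell x$, and (iii) is the threshold of \cite{ad,ke2}. (These papers allow more general $g$ and $\xi$.) For nonlinear $F$ the curvature of $h$ shifts the threshold. Let $d=2$ and $h(x)=(\sqrt{x_1}+\sqrt{x_2})^2/4$. Given $X_n$, let the components of $X_{n+1}$ be independent Poisson variables with mean $h(X_n)+c$, $c>0$. Then $\mu(a)=c-1/8$ and $\mu(b)=1/2$, so the chain is recurrent if and only if $c\le3/8$. Linearizing $F$ at its fixed ray would give $c\le1/4$.

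4. In the linear theory two conditional moments decide. This is no longer true here: Section 6 shows that the normal approximation in (A3) cannot be replaced by moment conditions. \qed

\medskip
The proofs combine Lyapunov functions as in \cite{la,ke1,ke2} with measures on unstable disks, the standard pairs of Dolgopyat \cite{do}. Chernov and Dolgopyat \cite{cd} used such measures to prove recurrence of the Galton board. That small noise of fixed size selects the SRB measure is classical \cite{yo}, and Lemma 2(a) is a relative of Pemantle's non-convergence theorem \cite{pe}. In our setting the size of the noise depends exponentially on the level, which is itself driven by the chaotic motion. We therefore couple $X$ with a composition of smooth random maps of direction and level together. Section 2 studies such compositions and Section 3 contains the coupling. The theorems are proved in Sections 4 and 5.

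Throughout, $c$ and $C$ are positive constants whose values may vary. We put $\beta:=1-\kappa$, and decrease $\delta$ so that $\delta<\min(\kappa,\beta)$ and $p(\beta-\delta)\ge2\beta+\delta$. By $\|\psi\|$ we denote the supremum of $|\psi|$ plus the Lipschitz constant of $\psi$.

\section{Unstable disks}

Fix a basic set $\Lambda$ and small open neighbourhoods $V\subset U\subset U'$ of it in $\Delta$, with $T\overline V\subset U$, $\overline U\subset U'$ and $\overline{U'}\subset K$. The sets $\overline{U'}$ of different basic sets are taken disjoint. For an attractor we take $V=U$ and let $T$ map $\overline{U'}$ into $U'$. Otherwise we take $\overline V\subset U$.

We call maps $\Phi_1,\Phi_2,\dots$ on $U'\times\mathbb R$ {\em admissible} if their $C^2$-distance from $\Phi$ is at most a small constant $\eta$. Their orbits are written
\[ Z_n=(Y_n,R_n)=\Phi_n(Z_{n-1})\ . \]

Let $\Lambda$ be of kind (b) or (c), and let $k=\dim E^u$. In case (c) we set $E^s=0$. Extend the splitting and an adapted norm continuously to $U'$, and consider the cones
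\[ |v^s|+\varepsilon|v^\rho|\le|v^u|\ , \]
where $v^\rho$ is the level component. For small $\varepsilon$, $D\Phi$ is in this norm close to a block diagonal map which expands $E^u$ and has norm at most 1 on the complement. The usual cone argument \cite[Section 6.2]{kh} therefore gives an $\alpha<1$ with the following properties. Along any orbit in $U'\times\mathbb R$, the derivative of $n$ consecutive admissible maps preserves the cones and stretches their vectors by at least $c\alpha^{-n}$. Its action on the $k$-planes within the cones has derivative at most $C\alpha^n$.

Let $D\subset U'\times\mathbb R$ be a flat $k$-disk tangent to the cones. We regard $Z_j$ as a function of the starting point $t\in D$. Let $D_n$ be the set of $t$ with $Y_j(t)\in U'$ for all $j\le n$.

\paragraph{Lemma 1.} {\em The map $Y_n$ is an immersion of $D_n$, with second fundamental form bounded by a constant $C_0$. If $J_n$ is its Jacobian, then for all vectors $v$ tangent to $D$ and all $j\le n$}
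\[ |\partial_vZ_j|\le C\alpha^{n-j}|\partial_vY_n|\ ,\qquad|\partial_v\log J_n|\le C|\partial_vY_n|\ . \]

\begin{proof}
The first inequality holds because cone vectors are stretched and are comparable with their direction components. Let $P_j(t)$ be the tangent plane of $Z_j$ at $t$. It is a $C^1$ function of $(Z_{j-1},P_{j-1})$ with bounded derivative, and $P_0$ is constant. The chain rule and the contraction of planes give
\[ |\partial_vP_n|\le C\sum_{j<n}\alpha^{n-j}|\partial_vZ_j|\le C|\partial_vY_n|\ , \]
which bounds the second fundamental form. Finally, $\log J_n$ is a sum over $j\le n$ of functions of $(Z_j,P_j)$ with bounded derivatives. The two bounds already obtained then yield the last inequality.
\end{proof}

Fix small radii $r_0\gg r>0$. A {\em plaque} is an intrinsic ball of radius $r$, centred in $\overline U$, in a $k$-dimensional $C^2$ submanifold tangent to the cones $|v^s|\le|v^u|$ and with second fundamental form at most $C_0$. We need two standard facts about the unperturbed map.

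First let $\Lambda$ be an attractor. It splits into $q\ge1$ pieces which are cyclically permuted and mixing under $T^q$. We may assume that $U$ splits accordingly into sets $U_j$ with $T\overline{U_j}\subset U_{j+1}$, indices being taken modulo $q$. Let $\mu_j$ be the normalized restriction of $\mu$ to $U_j$. After enlarging $\alpha<1$ we have
\begin{align}
|\mu_j(\psi\cdot\psi'\circ T^m)-\mu_j(\psi)\mu_{j+m}(\psi')|\le C\alpha^m\|\psi\|\,\|\psi'\|\ .\label{mix}
\end{align}
In case (b), for a plaque $W$ centred in $U_j$ and a function $u$ with compact support in $W$, we also have
\begin{align}
\Big|\int_Wu\cdot\psi\circ T^m\,d\mathrm{vol}-\mu_{j+m}(\psi)\int_Wu\,d\mathrm{vol}\Big|\le C\alpha^m\|u\|\,\|\psi\|\ .\label{equi}
\end{align}
Both follow from the Ruelle--Perron--Frobenius theorem \cite[Chapters 1 and 4]{bo}; see also \cite{do}. We recall the reduction for \eqref{equi}. The stable holonomy maps $W$ into an unstable manifold. It is H\"older with a H\"older Jacobian, uniformly in $W$, and it changes $T^my$ only by $O(\alpha^m)$. The image is covered by boundedly many unstable sides of Markov rectangles. On each of them the volume has a H\"older density with respect to the one-sided Gibbs measure of $-\log|\det DT|_{E^u}|$.

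Now suppose that $\Lambda$ is not an attractor, and put $q:=1$. Then there are $m^*$ and $r'>0$ such that, for small $\eta$,
\begin{align}
\begin{split}
&\text{every plaque contains a ball of radius $r'$ from which}\\
&\text{no $\eta$-pseudo-orbit stays in $U$ for $m^*$ steps.}
\end{split}\label{leak}
\end{align}
The plaques and their $C^1$-limits form a compact family. So it suffices to exclude a disk tangent to the cones whose images all lie in $\overline U$. These images would contain disks of a fixed size. A limit of those consists of points with two-sided orbits in $\overline U$, and hence lies in $\Lambda$. In case (b) this limit is a piece of an unstable manifold, which makes $\Lambda$ an attractor \cite[Lemma 4.9]{bo}. In case (c), $\Lambda$ has an interior point, and therefore one with a dense orbit. The images of a neighbourhood of this point contain balls of a fixed radius, so $\Lambda$ is open. This is impossible for a compact subset of a hyperplane.

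\paragraph{Lemma 2.} {\em Let the maps $\Phi_j$ be admissible. Let $Z_0$ have a density $u$ with Lipschitz constant at most $\alpha^{-n/2}$, whose support lies in $U\times\mathbb R$ and has diameter at most $r_0$.}

(a) {\em If $\Lambda$ is not an attractor and $n$ is large, then}
\[ \mathbf P(Y_j\in U\text{ for all }j\le n+m^*)\le1-c\ . \]

(b) {\em Let $\Lambda$ be an attractor and $Y_0\in U_0$. Let $H=H(Z_0,\dots,Z_n)$ be bounded by $1$ and $1$-Lipschitz in each argument. If the direction components of $\Phi_{n+1},\dots,\Phi_{n+m}$ differ from $T$ by at most $\eta'$, then}
\[ \big|\mathbf E[H\psi(Y_{n+m})]-\mathbf E[H]\mu_{n+m}(\psi)\big|\le C(\alpha^m+C^m\eta')\|\psi\|\ . \]

\begin{proof}
For an attracting periodic orbit (b) is immediate, so let $k\ge1$. Slice a ball of radius $2r_0$, centred in the support of $u$, into parallel flat disks tangent to the cones, and fix one of them, $D$. Equip $D_n$ with the Riemannian distance $d_n$ pulled back by $Y_n$. Let $A\subset D$ consist of the points in the support of $u$ with $Y_j\in U$ for all $j\le n$.

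By Lemma 1, along a path of $d_n$-length $3r$ each $Z_j$, $j\le n$, moves by at most $Cr$. Hence the $d_n$-balls of radius $3r$ around points of $A$ are relatively compact in $D_n$, and $Y_n$ maps them diffeomorphically onto almost flat disks. Choose a maximal $r/4$-separated set $\{t_i\}\subset A$, and let $B_i$ be the ball of radius $r$ around $t_i$. Then $Y_n(B_i)$ is a plaque, and by comparison of volumes the $B_i$ have bounded overlap. On $B_i$, Lemma 1 shows that $1/J_n$ is comparable with the Lebesgue measure of $B_i$, and that $u$ has $d_n$-Lipschitz constant at most $C\alpha^{n/2}$.

(a) By \eqref{leak} and the bound on $J_n$, a fixed fraction of each $B_i$ leaves $U$ by time $n+m^*$. So the integral of $u$ over the points of $D$ which leave is at least $c\int_Au-C\alpha^{n/2}$. Now integrate over the disks, and let $\pi$ be the probability of staying in $U$ up to time $n$. The probability of leaving by time $n+m^*$ is at least $\max(1-\pi,\,c\pi-C\alpha^{n/2})$, which is bounded below.

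(b) Replacing $Y_{n+m}$ by $T^mY_n$ costs at most $C^m\eta'\|\psi\|$. Here $A$ contains all points of $D$ in the support of $u$. Take $C$-Lipschitz functions $w_i\ge0$ with compact support in $B_i$ which sum to 1 on $A$. Since $\sum_{j\le n}\alpha^{n-j}\le C$, the function $H$ is $C$-Lipschitz for $d_n$. Therefore $Y_n$ carries $w_iHu\,dt$ to a measure on a plaque whose density $u_i$ satisfies
\[ \|u_i\|\le C\int_{B_i}(u+1)\,dt\ . \]
Apply \eqref{equi} to each $u_i$, sum over $i$, and integrate over the disks.
\end{proof}

\section{A Gaussian model}

For $z=(\theta,\rho)$ with $\theta\in U'$ and $\rho$ large, and for $N\in\mathbb R^d$, put
\begin{align*}
\Psi(z,N)&:=\Phi(z)+\big(0,\log(1+\gamma/\rho)\big)+e^{-\beta\rho}B(z)N\ ,\\
B(z)&:=(1+\gamma/\rho)^{-1}D\Pi(F(\theta))\,\Sigma(\theta)^{1/2}\ .
\end{align*}
The linear map $B$, its inverse and its first two derivatives are bounded. We say that $z'$ is {\em close} to $z$ if $|z'-z|\le e^{-(\beta+\delta/4)\rho}$. Since $\beta+\delta/4<1$, for every such $z$ of large level there is an $x\in S$ with $\Pi(x)$ close to $z$.

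\paragraph{Lemma 3.} {\em Let $\Pi(x)$ be close to $z=(\theta,\rho)$, with $\theta\in U$ and $\rho$ large. Under $\mathbf P_x$ one can couple $X_1$ with a standard normal vector $N$ so that $\Pi(X_1)$ is close to $\Psi(z,N)$ with probability at least $1-Ce^{-\delta\rho/4}$.}

\begin{proof}
Let $z'=\Pi(x)$, and let $N'$ be the normal vector from (A3). By homogeneity and Taylor's formula for $\Pi$, outside an event of probability $Ce^{-\delta\rho}$,
\[ |N'|\le\rho\quad\text{and}\quad|\Pi(X_1)-\Psi(z',N')|\le Ce^{-(\beta+\delta/2)\rho}\ . \]
The normal laws of $\Psi(z',N')$ and $\Psi(z,N)$ have covariances of order $e^{-2\beta\rho}$. Their means differ by $O(|z-z'|)$, and their covariances by a relative error $O(|z-z'|)$. So their total variation distance is at most $Ce^{-\delta\rho/4}$, and we may couple them to coincide outside an event of this probability. Since the new level is $\rho+O(1)$, the claim follows.
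\end{proof}

The lemma can be iterated without accumulating errors in position, because each error is absorbed by the next normal vector. The couplings can be chosen measurably in $(x,z)$ by the usual selection theorems.

Let $R$ be large and put
\[ m_n:=q\lceil\log^2(n+R)\rceil\ . \]
Take a smooth function $\chi$ which equals 0 on $(-\infty,-1]$ and 1 on $[0,\infty)$. Let $N_1,N_2,\dots$ be independent standard normal vectors, and set $\hat N_{n+1}:=N_{n+1}I(|N_{n+1}|\le m_n)$. The {\em model} is the process $Z_n=(Y_n,R_n)$ generated, from an independent $Z_0$, by the maps
\[ \Phi_{n+1}(z):=\Phi(z)+\chi(\rho-m_n^{10})\big(\Psi(z,\hat N_{n+1})-\Phi(z)\big)\ . \]
For every realization these maps are admissible. From time $n$ on, their direction components differ from $T$ by at most $e^{-m_n^2}$. The increments of $R_n$ are bounded.

We say that $X$ {\em starts smoothly} at level $R$ with delay $n_0\le CR$ if the following holds. The state $X_0$ is random, and with probability at least $1-R^{-10}$ the point $\Pi(X_0)$ is close to a variable $Z_0$ with $R_0=R+O(1)$, whose density satisfies the assumptions of Lemma 2 for $n=n_0$. For an attractor we number the pieces so that $Y_0\in U_0$.

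If $x$ has level $R$ and direction in $V$, then under $\mathbf P_x$ the shifted chain $(X_{n+1})_{n\ge0}$ starts smoothly. Indeed, apply Lemma 3 with $z=\Pi(x)$, and cut off the density of $N$ smoothly at $|N|=R$. The resulting density of $Z_0$ has Lipschitz constant at most $e^{CR}$.

For a smooth start let
\[ \zeta:=\min\{n:Y_n\notin U\text{ or }R_n<m_n^{10}\}\ . \]
Summing the error probabilities of Lemma 3 and of the truncations, we obtain a coupling with
\begin{align}
\mathbf P\big(\Pi(X_n)\text{ is close to }Z_n\text{ for all }n\le\zeta\big)\ge1-2R^{-10}\ .\label{couple}
\end{align}

Conditioning on the exact past of the model would destroy the smoothness used in Lemma 2. We therefore condition on blurred levels. Let $\omega_0,\omega_1,\dots$ be uniform on $[0,1]$, independent of each other and of everything else. Let $\mathcal G_n$ be generated by $R_j+\omega_j$, $j\le n$.

\paragraph{Lemma 4.} {\em Let $\Lambda$ be an attractor, and let $\psi,\psi'$ be fixed Lipschitz functions. For $n\ge n_0$, every $\mathcal G_n$-measurable $A$ with $|A|\le1$, and $n+m_n\le i\le j$,}
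\[ \mathbf E[A\,\psi(Y_i)\psi'(Y_j)]=\mathbf E[A]\,\mu_i(\psi\cdot\psi'\circ T^{j-i})+O((n+R)^{-20})\ . \]

\begin{proof}
Integrating out the $\omega$'s turns $A$ into a function $H(R_0,\dots,R_n)$ which is bounded by 1 and 2-Lipschitz in each argument. We condition on the normal vectors and use Lemma 2(b) with $\eta'=e^{-m^2}$, where $m=m_n$. Let $\varepsilon>0$ be small.

If $j-i\le\varepsilon m$, replace $Y_j$ by $T^{j-i}Y_i$. Then apply the lemma between the times $i-m$ and $i$ to the function $\psi\cdot\psi'\circ T^{j-i}$, whose norm is $O(\alpha^{-m/2})$.

If $j-i>\varepsilon m$, apply it between the times $j-\lceil\varepsilon m\rceil$ and $j$ with the weight $H\psi(Y_i)$, and then between $i-m$ and $i$ with the weight $H$. This gives $\mathbf E[A]\mu_i(\psi)\mu_j(\psi')$, and \eqref{mix} applies.

In both cases the total error is $O(e^{-cm})$, and $m\ge\log^2(n+R)$.
\end{proof}

\section{Proof of Theorem 1}

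We show that from a high level $R$, with probability near 1, the chain either falls to level $R^{2/3}$ or leaves along an escaping attractor.

First let $\Lambda$ be an attractor which is not flat, and consider the model. Starting from the delay $n_0$, define
\begin{gather*}
n_{i+1}:=n_i+m_{n_i}^4\ ,\qquad k_i:=n_i+m_{n_i}\ ,\qquad l_i:=k_{i+1}-k_i\ ,\\
t_i:=n_i+R\ ,\qquad O_i:=R_{n_i}+\omega_{n_i}\ .
\end{gather*}
The $l_i$ are multiples of $q$. If $\Lambda$ is not escaping, put
\[ f(\rho):=\sqrt{\log\rho}\ ,\qquad f^*(\rho):=\rho^{-3}\ . \]
If $\Lambda$ is escaping, put
\[ f(\rho):=\rho^{-\nu}\ ,\qquad f^*(\rho):=\rho^{-\nu-2}\ , \]
where $0<\nu\le1$, and $(1+\nu)s^2<2\gamma$ in case $\lambda=0$.

\paragraph{Lemma 5.} {\em For large $R$ and every event $A\in\mathcal G_{n_i}$ on which $O_i\ge2m_{n_i}^{10}$,}
\[ \mathbf E[f(R_{k_{i+1}})-f(R_{k_i});A]\le-c\,l_i\,\mathbf E[f^*(O_i);A]+Ct_i^{-10}\ . \]

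\begin{proof}
Write $m=m_{n_i}$, $l=l_i\sim m^4$ and $y=O_i$. On $A$ the level between the times $n_i$ and $k_{i+1}$ is $y+O(l)$, so that $\chi=1$ there. Hence
\[ Q:=R_{k_{i+1}}-R_{k_i}=Q'+\gamma l/y+O(l^2/y^2)\ ,\qquad Q':=\sum_{k_i\le j<k_{i+1}}\varphi(Y_j)\ . \]
Let $w:=|f'(y)|/y$. Within distance $O(l)$ of $y$ we have $|f''|\le Cw$ and $|f'''|\le Cw/y$. Since $R_{k_i}=y+O(m)$, Taylor's formula gives
\begin{align}
f(R_{k_{i+1}})-f(R_{k_i})=f'(y)Q+\tfrac12f''(y)Q^2+O(mw|Q|+l^3w/y)\ .\label{taylor}
\end{align}
By Lemma 4, in expectations against bounded $\mathcal G_{n_i}$-measurable factors we may replace $Q'$ by $l\lambda$, with an error $O(t_i^{-15})$. If $\lambda=0$, we may likewise replace $Q'^2$ by
\[ \mu_{k_i}\Big(\big(\textstyle\sum_{j<l}\varphi\circ T^j\big)^2\Big)=ls^2+O(1)\ . \]
This equality follows from \eqref{mix}. The limiting variance is the same for all $\mu_j$, because a shift in time changes the sum by a bounded amount.

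If $\lambda\ne0$, the main term of \eqref{taylor} is $l\lambda f'(y)=-|\lambda|lyw$. The other terms are $O(l^2w)$, and $l=o(y)$. This proves the claim.

If $\lambda=0$, we use $Q^2=Q'^2+O(1)$, $|Q|\le\sqrt l+Q^2/\sqrt l$ and $y\ge m^{10}$. Up to $O(t_i^{-10})$, the expectation of \eqref{taylor} on $A$ equals
\[ l\,\mathbf E\big[\gamma f'(y)/y+\tfrac12s^2f''(y)+O(w/m);A\big]\ . \]
In the escaping case the first two terms sum to $w((1+\nu)s^2/2-\gamma)\le-cw$. Otherwise $2\gamma\le s^2$, with $\gamma$ and $s$ not both zero, and they sum to
\[ w\Big(\gamma-\frac{s^2}2-\frac{s^2}{4\log y}\Big)\le-\frac{cw}{\log y}\ . \]
Since $y\le Ct_i$, we have $m\ge c\log^2y$. So the term $O(w/m)$ is negligible in both cases.
\end{proof}

\paragraph{Lemma 6.} {\em Let $X$ start smoothly at level $R$ near an attractor $\Lambda$ which is not flat. If $\Lambda$ is not escaping, then
\[ \mathbf P(\rho_n\le\sqrt R\text{ for some }n)\ge1-C(\log R)^{-3/2}\ . \]
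If $\Lambda$ is escaping, then}
\[ \mathbf P\big(E_\Lambda\cup\{\rho_n\le\sqrt R\text{ for some }n\le n_0\}\big)\ge1-CR^{-\nu/4}\ . \]

\begin{proof}
Suppose that $\Lambda$ is not escaping. Let $\tau$ be the first $i$ such that
\[ O_i\le\sqrt R/2\quad\text{or}\quad O_i\ge\exp(\log^4R)\quad\text{or}\quad n_i\ge\exp(\log^5R)\ . \]
Up to time $n_\tau$ we have $2m_n^{10}<\sqrt R/2$. So Lemma 5 applies to the events $\{\tau>i\}$. Summing, and using $R_{k_0}\le CR$, we get
\[ \mathbf E[f(R_{k_\tau});\tau>0]+c\,\mathbf E\sum_{i<\tau}l_iO_i^{-3}\le C\sqrt{\log R}\ . \]
On the second alternative $f(R_{k_\tau})\ge\frac12\log^2R$, and on the third the sum exceeds $R$. Thus, outside an event of probability $C(\log R)^{-3/2}$, the level $R_n$ falls to $\sqrt R/2$ by time $n_\tau$. It first does so no later than $\zeta$, and \eqref{couple} gives the claim.

Now let $\Lambda$ be escaping. Put $\tau:=0$ if $O_0\le\sqrt R/2$, and otherwise let $\tau\le\infty$ be the first $i$ with $O_i\le t_i^{1/4}$. Define
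\[ v_i:=\mathbf E[f(R_{k_i});\tau>i]\ ,\qquad v_i':=\mathbf E[f(R_{k_i});\tau=i]\quad(\text{the latter for }i\ge1)\ . \]
By Lemma 5,
\begin{align*}
t_{i+1}^{\nu/4}(v_{i+1}+v'_{i+1})-t_i^{\nu/4}v_i&\le l_it_i^{\nu/4}\,\mathbf E\big[Ct_i^{-1}O_i^{-\nu}-cO_i^{-\nu-2};\tau>i\big]+Ct_i^{-9}\\
&\le Cl_it_i^{-1-\nu/4}\ ,
\end{align*}
because the integrand is positive only if $O_i^2\ge ct_i$. Moreover $t_0^{\nu/4}v_0\le CR^{-\nu/4}$, and $t_i^{\nu/4}f(R_{k_i})\ge1/2$ on $\{\tau=i\}$ for $i\ge1$. Summation yields
\[ \mathbf P(0<\tau<\infty)\le CR^{-\nu/4}\ . \]
Outside this event, either $R_n\le\sqrt R/2$ for some $n\le n_0$, or else $\zeta=\infty$ and $R_n\to\infty$.

The direction $Y_n$ is a pseudo-orbit in $U$ whose errors tend to zero, so it approaches $\Lambda$. By Lemma 4 and \eqref{mix}, the sum $\sum_{j<n}\varphi(Y_j)$ has mean $n\lambda+O(1)$ and variance $O(n)$, with constants depending on $R$. Chebyshev's inequality along the squares and the boundedness of $\varphi$ give $R_n/n\to\lambda$ a.s. Again \eqref{couple} transfers these statements to $X$.
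\end{proof}

Call a step of $X$ from $x$ {\em regular} if $|\xi|\le|x|^{1-\delta}$. By (A2) and the choice of $\delta$,
\begin{align}
\mathbf P_x(\text{the step is not regular})\le C|x|^{-2\beta-\delta}\ .\label{irr}
\end{align}
At high levels, regular steps change the level by a bounded amount, and their directions form an $\eta$-pseudo-orbit with $\eta$ as small as we like.

\paragraph{Lemma 7.} {\em Let $\Lambda$ be a flat attractor, and let $x$ have direction in $U$ and large level $R$. With $\mathbf P_x$-probability at least $1-CR^{-1/2}$, the event $E_\Lambda$ occurs if $\Lambda$ is escaping, and the level falls to $\sqrt R$ if it is not.}

\begin{proof}
Let $L_n:=\log h(X_n)=\rho_n+O(1)$ and $L:=L_0$. In this proof $f(L):=1/L$ if $\Lambda$ is escaping, and $f(L):=\sqrt L$ otherwise.

Consider one step, and put $y:=g(x)+\xi_1$. By (A2), (A3) and H\"older's inequality, the covariance of $\xi_1$ is $\Sigma(x)+O(|x|^{2\kappa-c})$. Together with (A4) and the bound on the $p$-th moment this gives
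\begin{align*}
\mathbf E_x[y;\text{regular}]&=G(x)+O(|x|^{2\kappa-1-c})\ ,\\
\mathbf E_x[yy^T;\text{regular}]&=\Sigma(x)+O(|x|^{2\kappa-c})\ ,\\
\mathbf E_x[|y|^3;\text{regular}]&=O(|x|^{2\kappa+1-\delta})\ .
\end{align*}
Expand $f(\log h(F(x)+y))$ to second order, and use $h(F(x))=h(x)$ and \eqref{irr}. We obtain
\begin{align}
\mathbf E_x[f(L_1);\text{regular}]-f(L)=e^{-2\beta L}\Big(f'(L)\big(a-\tfrac b2\big)(x)+f''(L)\tfrac{b(x)}2+O(e^{-cL})\Big)\ .\label{one}
\end{align}

Now consider a block of $n=\lceil L^3\rceil$ steps, and let $A_j$ be the event that the first $j$ steps are regular. On $A_j$ we have $\theta_j\in U$ and $L_j=L+O(e^{-cL})$. In particular the coupling \eqref{couple} is not ended by $\zeta$ as long as the steps of the block are regular. So Lemma 4, applied at the times $CL\le j<n$, gives for $\psi=a$ and $\psi=b$
\[ \sum_{j<n}\mathbf E_x[\psi(\theta_j);A_j]=n\big(\mu(\psi)+O(L^{-2})\big)\ . \]
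Summing \eqref{one} over the block, we find that $\mathbf E_x[f(L_n);A_n]-f(L)$ equals
\[ ne^{-2\beta L}\Big(f'(L)\big(\mu(a)-\tfrac12\mu(b)+O(L^{-2})\big)+\tfrac12f''(L)\mu(b)\Big)\ . \]
For both choices of $f$ this is at most $-cne^{-2\beta L}L^{-2}$. In the escaping case the term with $f'$ dominates. Otherwise it is at most $O(L^{-5/2})$, and $f''(L)=-L^{-3/2}/4$.

Run such blocks one after another, until a step is irregular or a block ends with $L\le\sqrt R/2$. The values of $f$ at the ends of the blocks, set to zero after an irregular step, form a non-negative supermartingale. Hence the sum of $ne^{-2\beta L}L^{-2}$ over all blocks has expectation at most $Cf(R)$. Comparing with \eqref{irr}, we see that an irregular step occurs before the procedure ends with probability at most $Ce^{-c\sqrt R}$. Also, if the procedure never ends, the finiteness of this sum forces $L_j\to\infty$ a.s.

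For $f(L)=\sqrt L$ this contradicts the convergence of the supermartingale, so the procedure ends. For $f(L)=1/L$ it ends at a low level with probability at most $CR^{-1/2}$, by optional stopping. If it does not end, the errors of the pseudo-orbit $(\theta_j)$ and the increments of $L_j$ tend to zero, so $E_\Lambda$ occurs.
\end{proof}

It remains to bring the chain near an attractor.

\paragraph{Lemma 8.} {\em Let $x$ have large level $R$. With $\mathbf P_x$-probability at least $1-(\log R)^{-2}$ the chain reaches a state which either has level at most $R^{2/3}$, or has level in $[R^{2/3},R^{11/10}]$ and direction in the neighbourhood $U$ of an attractor.}

\begin{proof}
Let $\Delta'$ be the complement in $\Delta$ of the neighbourhoods $V$ of all basic sets. No point of $\Delta'$ is chain recurrent. So each has a neighbourhood which, for small $\eta$, no $\eta$-pseudo-orbit visits twice. By compactness there are $\eta$ and $M$ such that every $\eta$-pseudo-orbit visits $\Delta'$ at most $M$ times. We may also assume that an $\eta$-pseudo-orbit which leaves one of the sets $V$ does so into $\Delta'$.

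Divide time into rounds, stopping as soon as a state of the required kind is reached or a step is irregular. A round which starts with direction in $\Delta'$ consists of one step and is called successful. Any other round starts, at some level $\rho$, in the set $V$ of a basic set which is not an attractor. It lasts at most $C\rho$ steps, and it ends successfully as soon as the direction leaves $V$, the level falls to $R^{2/3}$, or a step is irregular. By Lemma 2(a) and \eqref{couple}, applied at level $\rho$, each round is successful with conditional probability at least $c$.

Perform $J=\lceil\sqrt{\log R}\,\rceil$ rounds. A round of regular steps multiplies the level by at most $C$, so the level stays below $C^JR\le R^{11/10}$. By \eqref{irr}, an irregular step has probability at most $CR^2\exp(-\delta R^{2/3})$. If we have not stopped after $J$ rounds, then each successful round began or ended in $\Delta'$, so there were at most $2M$ of them. This has probability at most $CJ^{2M}(1-c)^J=o((\log R)^{-2})$.
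\end{proof}

\noindent
We can now finish the proof of Theorem 1. Let $E$ be the union of the events $E_\Lambda$ over the escaping attractors. It is invariant under time shifts. By Lemmas 6 to 8 and the strong Markov property there is an $R_*\ge e^6$ with the following property. From any level $R\ge R_*$, with probability at least $1-1/\log R$, either $E$ occurs or the level falls to $R^{2/3}$.

Let $\pi(x)$ be the $\mathbf P_x$-probability that $E$ fails and that $\rho_n>R_*$ for all $n\ge0$. Let $\pi_j$ be the supremum of $\pi(x)$ over the states of level at most $R_*^{(3/2)^j}$. Then
\[ \pi_0=0\ ,\qquad\pi_{j+1}\le\pi_j+(2/3)^j/\log R_*\ , \]
so that $\pi(x)\le1/2$ for all $x$. Fix $n'$, and consider the event that $E$ fails and $\rho_n>R_*$ for all $n\ge n'$. Its conditional probability given $X_0,\dots,X_n$ is at most $1/2$ for all $n\ge n'$. By L\'evy's zero-one law it is a null event. These events cover $\{|X_n|\to\infty\}\setminus E$, and the theorem follows.

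\section{Proof of Theorems 2 and 3}

For a flat attractor, Theorem 2 is contained in Lemma 7. Otherwise fix a smooth density with small support in $U_0\times\mathbb R$, and let $Z_0$ have this density shifted to level $R$. Let $X_0$ be a point of $S$ within bounded distance of $\Pi^{-1}(Z_0)$. This is a smooth start whose delay $n_0$ does not depend on $R$. By \eqref{couple}, the probability that the level falls to $\sqrt R$ within $n_0$ steps tends to 0. So Lemma 6 gives $\mathbf P(E_\Lambda)\to1$ as $R\to\infty$. Since this probability is an average of $\mathbf P_x(E_\Lambda)$ over states of level $R+O(1)$, Theorem 2 follows.

\medskip
For Theorem 3 let $U\subset U'$ be small neighbourhoods of the support of $\mu$. Lemma 3 did not use hyperbolicity and remains valid. We consider the Gaussian chain $Z_{n+1}=\Psi(Z_n,N_{n+1})$ without any cut-off. As $\gamma=0$, the map $B=(B_1,B_2)$, split into direction and level components, depends only on $\theta$. The idea is to turn one realization of the noise into two additional contracting coordinates of an autonomous map.

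Choose $0<4\varepsilon<\beta\mu(\varphi)$ and put
\[ t_n:=e^{-\varepsilon n}\ ,\qquad w_n:=\exp\big(-(\beta R_n-4\varepsilon n)/3\big)\ ,\qquad\text{so that }e^{-\beta R_n}=w_n^3t_n^4\ . \]
Fix a realization with $|N_n|=O(n)$, which holds a.s. Take a smooth function $\chi_0$ with support in $(-\frac12,\frac12)$ and $\chi_0(0)=1$. Define
\[ \Gamma(t):=t^4\sum_{n\ge0}N_{n+1}\,\chi_0(n+\varepsilon^{-1}\log t)\quad\text{for }t>0\ , \]
and $\Gamma(t):=0$ for $t\le0$. Then $\Gamma$ is $C^2$ and $\Gamma(t_n)=t_n^4N_{n+1}$. Hence $(Y_n,w_n,t_n)$ is an orbit of the $C^2$ map $\hat T(\theta,w,t)=(\theta',w',e^{-\varepsilon}t)$, where
\begin{align*}
\theta'&=T\theta+w^3B_1(\theta)\Gamma(t)\ ,\\
w'&=w\exp\Big(-\tfrac13\big(\beta\varphi(\theta)+\beta w^3B_2(\theta)\Gamma(t)-4\varepsilon\big)\Big)\ .
\end{align*}
On $\{w=t=0\}$ this map restricts to $T$ and has a block diagonal derivative. So it is a diffeomorphism near the support of $\mu\times\delta_0\times\delta_0$. This measure has the Lyapunov exponents of $\mu$ together with the negative numbers $-(\beta\mu(\varphi)-4\varepsilon)/3$ and $-\varepsilon$. Its unstable manifolds are those of $T$.

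We apply Pesin's theorem on the absolute continuity of stable manifolds \cite{ps}. It yields a local unstable manifold $W$ and a subset of $W$ of positive volume whose local stable manifolds have uniform size. Their union meets every sufficiently small translate of $W$ in a set of positive volume. Orbits starting on these stable manifolds stay above $U$ and satisfy $w_j\to0$, whence $\liminf R_j/j>0$. Fix $t=t_n$ with $n$ large, and let the translation range over the stable directions of $T$ and over small $w>0$. By Fubini's theorem, for a set of $z$ of positive Lebesgue measure, the chain started from $z$ at time $n$ stays in $U\times\mathbb R$ and has linearly growing level.

This holds for almost every realization, with $n$ depending on it. By Fubini's theorem again, there is a starting point $z$ for which this behaviour has positive probability. Let $\varepsilon'>0$. Then for some $n$ the event
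\[ A_n:=\Big\{Y_j\in U\text{ for all }j\ge n\ ,\ \sum_{j\ge n}e^{-\delta R_j/4}<\varepsilon'\Big\} \]
has positive probability. By L\'evy's zero-one law and the Markov property, there is a starting point $z'$ from which $A_0$ has probability at least $1-\varepsilon'$. Its level is large if $\varepsilon'$ is small.

Start $X$ at a state $x$ with $\Pi(x)$ close to $z'$. Iterate Lemma 3 as long as $Y_j\in U$ and the partial sums of $e^{-\delta R_j/4}$ stay below $\varepsilon'$. The coupling fails with probability at most $C\varepsilon'$. Thus $\mathbf P_x(|X_n|\to\infty)\ge1-C\varepsilon'$, which proves Theorem 3.

\section{A counterexample}

We construct two chains with the same $F$, with $g=0$, and with identical conditional covariances, both satisfying (A1) and (A2). The first never tends to infinity. The second does so with probability one from a suitable starting point.

Let $d=2$ and $S=\mathbb R_+^2$. Identify $y\in[-3,3]$ with the direction $\vartheta(y):=(\frac12,\frac12)^T+yv$, where $v:=(\frac16,-\frac16)^T$. For $j=-2,\dots,2$ let $I_j$ be the closed interval with centre $2j/5$ and radius $1/10$. Choose a smooth map $T:[-3,3]\to(-3,3)$ with
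\[ Ty=(-1)^j\,10\,(y-2j/5)\quad\text{on }I_j\ ,\qquad|Ty|>1\quad\text{elsewhere,} \]
such that every orbit with $|y|>1$ converges to one of two hyperbolic attracting fixed points $\pm2$. The chain recurrent set consists of these two points and an expanding Cantor set, so (A1) holds. Let $\varphi$ be smooth, equal to $\log4$ on $[-1,1]$ and negative at $\pm2$. No attractor is escaping or flat.

For $x=|x|\vartheta(y)$ in a large bounded set let $X_1:=F(x)$. For all other $x$ let
\[ X_1:=\big(|F(x)|+|x|^{1/2}\varepsilon_1\big)\,\vartheta\big(Ty+|x|^{-1/2}\varepsilon_2\big)\ , \]
where $\varepsilon_1,\varepsilon_2$ are independent and symmetric with variance 1. Then $g=0$ and
\[ \xi_1=|x|^{1/2}\big(\varepsilon_1\vartheta(Ty)+\varepsilon_2e^{\varphi(y)}v\big)+\varepsilon_1\varepsilon_2v\ . \]
Whatever the laws of $\varepsilon_1$ and $\varepsilon_2$, the covariance of $\xi_1$ is $\Sigma(x)+vv^T$, with the positive definite matrix
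\[ \Sigma(x):=|x|\big(\vartheta(Ty)\vartheta(Ty)^T+e^{2\varphi(y)}vv^T\big)\ . \]

For the first chain take normal variables, truncated at $\pm\log|x|$ and rescaled to variance 1. Then (A2) and (A3) hold with $\kappa=1/2$ and $\gamma=0$. By Theorem~1 the event $|X_n|\to\infty$ has probability zero.

For the second chain let $\varepsilon_1=\pm1$. Let $j(x)$ be the largest integer with $8\cdot10^{-j(x)}\ge|x|^{-1/2}$, and let $|x|^{-1/2}\varepsilon_2$ take the values $0$ and $\pm8\cdot10^{-j(x)}$, with the probabilities that make $\varepsilon_2$ symmetric of variance 1. Then $|\varepsilon_2|<10$, so (A2) holds for every $p$.

Start at a large state with $y_0=0$. We claim that the direction of $X_n$ is always of the form
\[ y_n=8\sum_{i\ge1}d_i10^{-i}\ ,\qquad d_i\in\{-1,0,1\}\ ,\quad d_i=0\text{ for }i>j(X_n)\ . \]
Such a point lies in $I_{2d_1}$, and $T$ shifts its digits one place to the left. The place $j(X_n)$ is then vacant, and the noise writes $-1$, $0$ or $1$ into it. Moreover $|X_{n+1}|\ge4|X_n|-|X_n|^{1/2}\ge2|X_n|$, so that $j(X_{n+1})\ge j(X_n)$. The claim follows by induction, and with it $|X_n|\ge2^n|X_0|$ for all $n$. The noise of this chain is centred and non-degenerate, yet it keeps the direction on the repelling Cantor set forever.

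\end{document}
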